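# Renormalized Factorization for Azimuthal Asymmetries in SIDIS at Next-to-Leading Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eight structure functions of semi-inclusive deep inelastic scattering (SIDIS) begin at next-to-leading power in $q_T/Q$. Ebert, Gao and Stewart factorized them to all orders in $\alpha_s$ in terms of bare functions, whose convolutions were later found to diverge. Under the same assumption about Glauber gluons, we derive an all-orders formula in which every function is renormalized and every convolution converges. The subleading soft function is fixed by the transverse derivative of the Collins-Soper kernel, up to a constant that cancels. The same derivative produces an ultraviolet divergence of the quark-gluon-quark distributions that the known operator counterterms do not remove. Their evolution equations therefore contain an inhomogeneous term proportional to the leading power distributions, which is missing from the published equations. We compute it at one loop. It reproduces, in sign, normalization and momentum dependence, an unexplained pole in a recent $\mathcal O(\alpha_s^2)$ calculation.

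## 1 Introduction

At small transverse momentum, $q_T\ll Q$, SIDIS measures transverse momentum dependent (TMD) parton distribution functions (PDFs) and fragmentation functions (FFs). The interference of longitudinal and transverse photons gives eight azimuthal asymmetries, among them the Cahn effect and the beam-spin asymmetry. They start at next-to-leading power (NLP) in $\lambda\sim q_T/Q$ and probe quark-gluon-quark ($qgq$) correlations.

Ebert, Gao and Stewart [1] factorized all eight in soft-collinear effective theory (SCET). Related analyses use background fields [2] or the Collins-Soper-Sterman method [3]. The formula of ref. [1] contains one new hard coefficient, convolved with $qgq$ correlators in the momentum fraction $\xi$ of the gluon. It is a bare formula. The convergence of the $\xi$ integral and the form of its renormalization were anticipated there but not derived.

Rodini and Vladimirov [4] found that the integral diverges at $\xi=0$. They subtracted the divergence at lowest order and gave the structure functions with one-loop hard coefficients [5]. Subtractions based on a subleading soft function were developed in refs. [6, 7] and reported in talks [8]. Ref. [7] finds that the formulations with and without soft modes agree at the order considered, and leaves higher orders subject to a further condition. The evolution equations of refs. [2, 4, 5] are homogeneous in the $qgq$ correlators. However, a recent $\mathcal O(\alpha_s^2)$ calculation [9] is left with a pole after the corresponding counterterms are applied, and does not identify its origin.

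In this paper we renormalize the NLP factorization formula to all orders. Everything beyond the standard renormalization is controlled by one vector,

$$
\kappa^\rho(b)=\frac i2\,\frac{\partial K(b_T,\mu)}{\partial b_\rho},
\tag{1.1}
$$

where $K$ is the Collins-Soper kernel. It determines the endpoint divergence, and it also determines a new ultraviolet (UV) divergence present throughout $0<\xi<1$. Our main results are the factorization formula (5.1) and the evolution equations (5.3) and (5.4).

We make the assumptions of ref. [1]. Glauber exchange is taken to have no effect beyond fixing the directions of Wilson lines, and we do not prove this. All-orders statements rest on the SCET expansion in momentum regions. Rapidity regulators are removed at fixed $\epsilon=(4-d)/2$.

Section 2 fixes the kinematics, and section 3 collects the known results that we use. Section 4 contains the derivation. In section 5 we state the results and compare with the literature, and we conclude in section 6.

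## 2 Semi-Inclusive Deep Inelastic Scattering

We use lightlike vectors with $n\cdot\bar n=2$ and write $p^-=\bar n\cdot p$, $p^+=n\cdot p$. The target, hadron and photon momenta are

$$
P_N=\frac{Q}{2x}\,n,\qquad P_h=\frac{zQ}{2}\,\bar n,\qquad q=\frac Q2(\bar n-n)+q_\perp+\mathcal O(q_T^2/Q).
\tag{2.1}
$$

The longitudinal polarization vector of the photon is $n+q/Q$. By current conservation, the longitudinal current is therefore $n\cdot J$.

In the hadronic tensor $W^{\mu\nu}\sim\langle J^{\dagger\mu}(b)\,J^\nu(0)\rangle$, let $\mu$ be transverse and define $W_L^\mu=W^{\mu\nu}n_\nu$. With the transverse unit vectors $n_{x,y}$ and the projectors of ref. [1], hermiticity gives

$$
W_1+iW_2=n_x\cdot W_L,\qquad W_5-iW_6=n_y\cdot W_L .
\tag{2.2}
$$

The eight NLP structure functions are the target-spin components of $W_{1,2,5,6}$. For an unpolarized target, $W_1=W_{UU}^{\cos\phi_h}$ and $W_2=W_{LU}^{\sin\phi_h}$. It thus suffices to factorize $W_L^\mu$.

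Below, $b$ is transverse, $\partial^\rho=\partial/\partial b_\rho$, $\bar\xi=1-\xi$ and $a_s=\alpha_s/4\pi$.

## 3 SCET Ingredients at Subleading Power

### 3.1 The Longitudinal Current

With $iD=i\partial+gA$, the building blocks are the collinear quark field $\chi_n$, the collinear gluon field $\mathcal A_n^\rho=[W_n^\dagger iD_\perp^\rho W_n]$, the soft gluon field $\mathcal A_{s(n)}^\rho=[S_n^\dagger iD_\perp^\rho S_n]$, and their $\bar n$ counterparts. We abbreviate

$$
\mathcal S=S_{\bar n}^\dagger S_n,\qquad O_n(\xi)=[\not\!\!\mathcal A_n\chi_n]_\xi,\qquad \bar O_{\bar n}(\xi)=[\bar\chi_{\bar n}\not\!\!\mathcal A_{\bar n}]_\xi .
\tag{3.1}
$$

The gluon carries the fraction $\xi$ of the large momentum $Q$, and integration over $\xi$ gives the local product.

Current conservation implies $n\cdot J=\frac12(n+\bar n)\cdot J+q_\perp\cdot J/Q$. The operator basis of ref. [1] then gives, at $\mathcal O(\lambda)$,

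$$
\begin{aligned}
n\cdot J&=\frac{C_0}{Q}\,\bar\chi_{\bar n}\mathcal S\not\!q_\perp\chi_n-\frac2Q\,(N_P+N_c+N_s),\\
N_P&=\tfrac12C_0\,\bar\chi_{\bar n}\big(\mathcal S\not\!\!\mathcal P_\perp+\not\!\!\mathcal P_\perp^\dagger\mathcal S\big)\chi_n,\\
N_c&=\int d\xi\,C_1(\xi)\big[\bar\chi_{\bar n}\mathcal S\,O_n(\xi)+\bar O_{\bar n}(\xi)\,\mathcal S\chi_n\big],\\
N_s&=\int d\sigma\Big[\tfrac12C_0+\int_0^1 d\xi\,C_1(\xi)\mathcal J(\xi,\sigma)\Big]\,
\bar\chi_{\bar n}\big[\mathcal S\not\!\!\mathcal A_{s(n)}(\sigma)+\not\!\!\mathcal A_{s(\bar n)}(\sigma)\mathcal S\big]\chi_n .
\end{aligned}
\tag{3.2}
$$

Here $C_0$ and $C_1$ are the leading and subleading hard coefficients, including quark charges, and $C_0$ is real. The Fourier component $\mathcal A_s(\sigma)$ gives the adjacent quark the virtuality $-\sigma$. We take the transform in the position of the gluon field, with the cusp $\mathcal S$ held at the current. Since $n\cdot J$ starts at $\mathcal O(\lambda)$, subleading Lagrangians do not contribute to $W_L^\mu$ [1].

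The hard-collinear coefficient $\mathcal J$ is defined by the matching

$$
O_n(\xi)\to\int d\sigma\,\mathcal J(\xi,\sigma)\not\!\!\mathcal A_{s(n)}(\sigma)\chi_n,\qquad
\mathcal J=\sum_{k\ge1}\mathcal J_k(\xi)\,(\sigma-i0)^{-k\epsilon}.
\tag{3.3}
$$

It vanishes at tree level [1], and dimensional analysis fixes the $\sigma$ dependence of its bare $k$-loop term. The $i0$ places the soft field before the current for an incoming quark and after it for an outgoing one.

Consider a transversely polarized gluon emitted exactly along $\bar n$. For $\xi\to0$ its amplitude can be computed from either $N_c$ or $N_s$. The bare coefficients therefore obey

$$
C_1(\xi)\;\xrightarrow{\ \xi\to0\ }\;C_0+\int_0^1d\xi'\,C_1(\xi')\,\mathcal J(\xi',\xi Q^2).
\tag{3.4}
$$

Endpoint relations of this kind were derived in ref. [10]. We need one consequence: $C_0$ is the only term of $C_1(\xi\to0)$ without a factor $(\xi-i0)^{-k\epsilon}$.

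### 3.2 Correlators and Standard Renormalization

The soft function is $S(b_T)=\frac1{N_c}\mathrm{tr}\langle0|\mathcal S^\dagger(b)\mathcal S(0)|0\rangle$. The leading power correlators are the Dirac matrices

$$
\begin{aligned}
B^{\beta\beta'}&=\sqrt S\,\langle N|\bar\chi_n^{\beta'}(b)\,\chi^\beta_{n,Q}(0)|N\rangle,\\
\mathcal G^{\alpha'\alpha}&=\frac{\sqrt S}{2zN_c}\sum_X\mathrm{tr}\,\langle0|\chi_{\bar n}^{\alpha'}(b)|hX\rangle\langle hX|\bar\chi^\alpha_{\bar n,-Q}(0)|0\rangle .
\end{aligned}
\tag{3.5}
$$

The $qgq$ correlators $B_A(\xi)$ and $\mathcal G_A(\xi)$ follow by replacing the fields at the origin with $O_n(\xi)$ and $\bar O_{\bar n}(\xi)$. In the notation of ref. [1] they are $Q\gamma_\rho\tilde B^\rho_{\mathcal B}$ and $Q\tilde{\mathcal G}^\rho_{\mathcal B}\gamma_\rho$. As in refs. [1, 11], Wilson lines are outgoing unless stated otherwise.

We use two known facts.

1. If the Wilson lines are cut off at lengths $L_n$ and $L_{\bar n}$, then $\ln S=K\,Y+\mathcal O(Y^0)$ with $Y=\ln(L_nL_{\bar n}/b_T^2)$. The UV counterterm of $K$ is independent of $b$ [12, 13]. Hence $\kappa^\rho$ is finite and independent of $\mu$.
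2. Between collinear partons of fixed momenta, $O_n(\xi)$ is renormalized by a kernel in $\xi$, whose inverse renormalizes $C_1$ [2, 14]. We write $Z(\xi,\xi')$ for this kernel, including the counterterms of $\sqrt S$ and of the field at $b$.

## 4 Renormalized Factorization at NLP

### 4.1 The Hard-Collinear Coefficient at One Loop

We work in the gauge $\bar n\cdot A_n=0$ and take an incoming quark with no transverse momentum. The soft field $a^\rho=\mathcal A^\rho_{s(n)}$ depends only on $\bar n\cdot x$. It enters by shifting the transverse momentum of each parton, $p_\perp\to\pi=p_\perp+a$, in that parton's color representation.

The quark splits into a gluon $(\xi,k_\perp)$ and a quark $(\bar\xi,-k_\perp)$, which $O_n(\xi)$ annihilates. After the $k^+$ integral is done by residues, the loop is $(\alpha_s/\xi)\int d^{d-2}k_\perp/(2\pi)^{d-2}$ times the product of

$$
G(\sigma)=\frac{-\xi\bar\xi Q}{k_T^2+\xi\bar\xi\sigma},\qquad
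V=\frac2Q\Big[-\frac{\not\!\pi_g}{\xi}+\epsilon\,\frac{\not\!\pi_q}{\bar\xi}+(1-\epsilon)\not\!\pi_0\Big].
\tag{4.1}
$$

Here $G$ is the energy denominator. The factor $V$ is $\gamma_{\perp\rho}$ contracted with the splitting vertex $Q^{-1}[-2\pi_g^\rho/\xi+\not\!\pi_q\gamma_\perp^\rho/\bar\xi+\gamma_\perp^\rho\not\!\pi_0]$. The labels $g$, $q$ and $0$ denote the gluon, the internal quark and the external quark. An insertion of $a$ on them has color factor $c_g=C_A/2$, $c_q=C_F-C_A/2$ and $C_F$, respectively.

There are two terms linear in $a$. In the first, $a$ sits in $V$. In the second, it changes the energy of the pair by $\delta H=(2/Q)\,\vec k_T\cdot\vec a_T\,(c_g/\xi-c_q/\bar\xi)$, which gives $G(\sigma)\,\delta H\,G(0)\,V$. The energy of the external quark has no linear term. The two coefficients of $\not\!a$ are

$$
\begin{aligned}
\mathcal J_V&=\frac{2\alpha_sI}{\xi}\big[c_g\bar\xi-\epsilon\,c_q\xi-(1-\epsilon)C_F\,\xi\bar\xi\big],\\
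\mathcal J_H&=-\frac{2\alpha_sI}{\xi}\,(c_g\bar\xi-c_q\xi)\,\frac{\bar\xi+\epsilon\xi}{1-\epsilon},
\qquad I=\frac{\Gamma(\epsilon)}{4\pi}\Big(\frac{\mu^2e^{\gamma_E}}{\xi\bar\xi\sigma}\Big)^\epsilon .
\end{aligned}
\tag{4.2}
$$

The poles cancel because $c_g+c_q=C_F$, leaving

$$
\mathcal J(\xi,\sigma)=a_s\,\Gamma(1+\epsilon)\Big(\frac{\mu^2e^{\gamma_E}}{\xi\bar\xi\sigma}\Big)^\epsilon\Big(\frac1{1-\epsilon}-\xi\Big)\Big(2C_F-\frac{C_A}{\xi}\Big).
\tag{4.3}
$$

Its integral is

$$
\int_0^1d\xi\,\mathcal J=a_s\Big[C_F+C_A\Big(\frac1\epsilon+2-\ln\frac{\sigma}{\mu^2}\Big)\Big]+\mathcal O(\epsilon).
\tag{4.4}
$$

At $\sigma=\xi Q^2$ this equals the $\xi\to0$ limit of the known one-loop $C_1-C_0$ for unit charge, given by eqs. (3.4) and (3.14) of ref. [10]. This is the agreement that our eq. (3.4) requires.

### 4.2 Soft Contributions

Let $\langle\!\langle X\rangle\!\rangle=\mathrm{tr}\langle0|\bar T[\mathcal S^\dagger(b)]\,T[X]|0\rangle/(N_cS)$, and define

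$$
u_{\bar n}^\rho(t)=\langle\!\langle\mathcal A^\rho_{s(\bar n)}(t\bar n)\,\mathcal S(0)\rangle\!\rangle,\qquad
u_n^\rho(t)=\langle\!\langle\mathcal S(0)\,\mathcal A^\rho_{s(n)}(tn)\rangle\!\rangle ,
\tag{4.5}
$$

with the gluon field on its Wilson line. We show that, to all orders,

$$
t\,\partial_tu_{\bar n}^\rho=-\kappa^\rho,\qquad t\,\partial_tu_n^\rho=+\kappa^\rho .
\tag{4.6}
$$

**Boosts.** The derivative $\partial_tu$ is the insertion of one field strength at $t$. Gluons with $k_T\sim1/b_T$ at a large rapidity distance $\Delta y$ from the insertion can couple in two ways. Their eikonal coupling is the same as in $S$ and cancels in the ratio. Any other unsuppressed coupling passes through a short-distance subgraph containing the insertion, as in eq. (3.3). That subgraph has virtuality $e^{\Delta y}/b_T^2$ and so carries a factor $e^{-k\epsilon\Delta y}$ with $k\ge1$.

At fixed $\epsilon>0$, the ratio $\partial_tu$ therefore has a limit as $L_{n,\bar n}\to\infty$. A boost rescales $t$ and leaves $b$ fixed, so in this limit $t\,\partial_tu_{\bar n}=-\kappa_{\bar n}$ and $t\,\partial_tu_n=-\kappa_n$ are independent of $t$.

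**Translations.** For finite lengths, this behavior holds for $b_T^2/L_n\ll t\ll L_{\bar n}$ on the $\bar n$ line, and for the mirror range on the $n$ line. Each $u$ vanishes at the far end of its line, so

$$
u_{\bar n}(0)=\kappa_{\bar n}Y+\mathcal O(Y^0),\qquad u_n(0)=\kappa_nY+\mathcal O(Y^0).
$$

The building blocks satisfy $i\partial_\perp^\rho\mathcal S=\mathcal S\mathcal A^\rho_{s(n)}-\mathcal A^\rho_{s(\bar n)}\mathcal S$, an identity also used in ref. [7]. Translation invariance then gives $u^\rho_{\bar n}(0)-u^\rho_n(0)=i\partial^\rho\ln S$. Comparing coefficients of $Y$ yields $\kappa_{\bar n}-\kappa_n=2\kappa$.

**Discrete symmetries.** By reflection symmetry, $u^\rho\propto b^\rho$. A rotation by $\pi$ about $b$ exchanges the two lines. Charge conjugation restores the color flow and sends $\mathcal A\to-\mathcal A^T$. With symmetric regulators this gives

$$
u_n(t)=-u_{\bar n}(t),
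\tag{4.7}
$$

which is the cancellation found in ref. [1]. Hence $\kappa_{\bar n}=-\kappa_n=\kappa$.

**Crossing.** It remains to cover an incoming $n$ line, where $t<0$. The fields on this line can be ordered next to the vacuum for either orientation. They are spacelike to the $\bar n$ line for $t>0$ and earlier than it for $t<0$. Positivity of the energy makes them analytic for $\mathrm{Im}\,t>0$, so the line can be rotated from one orientation to the other; compare ref. [11]. The rotation changes only the phases of $t$ and $L_n$, on which $t\,\partial_tu_n$ does not depend. This completes the derivation of eq. (4.6).

The coefficient $\mathcal J$ probes the soft field only on its Wilson line. In convolutions with $\mathcal J$ we may therefore use

$$
\langle\!\langle\mathcal S\mathcal A^\rho_{s(n)}(\sigma)\rangle\!\rangle\to-\kappa^\rho\,\frac{\theta(\sigma)}{\sigma},\qquad
\langle\!\langle\mathcal A^\rho_{s(\bar n)}(\sigma)\mathcal S\rangle\!\rangle\to+\kappa^\rho\,\frac{\theta(\sigma)}{\sigma}.
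\tag{4.8}
$$

As a check, one real gluon contributes $(2k_\perp^\rho/k_T^2)\,e^{-ik\cdot b+ik^-t}$ to $u_{\bar n}^\rho$ and $(4/k_T^2)\,e^{-ik\cdot b}$ to $\ln S$, with the same measure. Thus $u^\rho_{\bar n}=\kappa^\rho\int_0^\infty(dk^-/k^-)\,e^{ik^-t}$, in agreement with eq. (4.6).

### 4.3 Endpoint Behavior of the Collinear Correlators

From here on we use the symmetric $\eta$ regulator [15], for which zero-bin subtractions are scaleless.

The transform $\int d\xi\,e^{-i\xi Qt}B_A(\xi)$ places the gluon field at a distance $t\bar n$ from the quark. For $t\to+\infty$ it is reached only by gluons with $k^-\lesssim1/t$. Its singularities in $k^-$ lie on the same side as those of the Wilson line, so the Glauber assumption applies to it.

Gluons with $k_T\gtrsim1/b_T$ are then far in rapidity from the collinear sector and see it as a line $S_n$. Gluons with $k_T\ll1/b_T$ see a color-neutral system and are power suppressed. The same holds for the FF. By eqs. (4.6) and (4.7),

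$$
\begin{aligned}
\int d\xi\,e^{-i\xi Qt}B_A(\xi)&\to\big[\not\!u_0-\not\!\kappa\ln(Qt)\big]B,\\
\int d\xi\,e^{+i\xi Qt}\mathcal G_A(\xi)&\to-\mathcal G\big[\not\!u_0-\not\!\kappa\ln(Qt)\big],
\end{aligned}
\tag{4.9}
$$

up to inverse powers of $t$. The constant $u_0^\rho(b)$ is rapidity divergent and is the same in both lines. The exponents differ because $\xi>0$ is an incoming gluon in the PDF and an outgoing one in the FF.

Let $r(\xi)=\theta(\xi)\theta(\bar\xi)/\xi$. For $t\to+\infty$,

$$
\int d\xi\,e^{\mp i\xi Qt}\,[r(\xi)]_+\to-\ln(Qt)-\gamma_E\mp\frac{i\pi}2 .
$$

We can therefore write

$$
\begin{aligned}
B_A&=B_A^{\rm sub}+\Big\{[r]_+\not\!\kappa+\delta(\xi)\Big[\not\!u_0+\Big(\gamma_E+\frac{i\pi}2\Big)\not\!\kappa\Big]\Big\}B,\\
\mathcal G_A&=\mathcal G_A^{\rm sub}-\mathcal G\Big\{[r]_+\not\!\kappa+\delta(\xi)\Big[\not\!u_0+\Big(\gamma_E-\frac{i\pi}2\Big)\not\!\kappa\Big]\Big\},
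\end{aligned}
\tag{4.10}
$$

where the transforms of the subtracted functions fall like a power as $t\to+\infty$. Equivalently,

$$
B_A^{\rm sub}=\frac{\xi B_A-\theta(\xi)\theta(\bar\xi)\not\!\kappa B}{\xi-i0},\qquad
\mathcal G_A^{\rm sub}=\frac{\xi\,\mathcal G_A+\theta(\xi)\theta(\bar\xi)\,\mathcal G\not\!\kappa}{\xi}.
\tag{4.11}
$$

The FF is supported on $0\le\xi\le1$ and needs no pole prescription. A subtraction of this type was introduced at lowest order in ref. [4]. Equation (4.6) shows that its coefficient receives no corrections.

Near $\xi=0$, the singular part of $C_1$ at any order is a polynomial in $\ln(\xi-i0)$. Its transform is supported at $t>0$ and behaves as $\ln^m t/t$. The convolution with eq. (4.11) therefore converges at $\xi=0$. The soft-gluon pole of the PDF [5] is retained in $B_A^{\rm sub}$ and is harmless, because it governs $t\to-\infty$.

At $\xi=1$ the quark field is soft. A term $1/\bar\xi$ in $C_1$ would correspond to a longitudinal soft-quark current at $\mathcal O(\lambda^{1/2})$, but such currents are transverse [1]. In the correlators, exchanging a quark instead of a gluon across the rapidity interval replaces $d\xi/\xi$ by $d\bar\xi$. Both factors are thus at most logarithmic, and this endpoint is integrable.

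### 4.4 Ultraviolet Renormalization

The kernel $Z$ does not remove all UV poles of $B_A$. Once the rapidity regulator is removed, a gluon with $k_T\sim1/b_T$ in the collinear matrix element can have arbitrarily large $k^+$. It puts the quark off shell by $\sigma=Qk^+\gg1/b_T^2$, and $O_n(\xi)$ then acts through eq. (3.3).

Such a gluon is far in rapidity from the collinear sector, so eq. (4.8) applies. This region contributes

$$
B_A(\xi)\supset-\not\!\kappa B\int^\infty\frac{d\sigma}{\sigma}\,\mathcal J(\xi,\sigma)
=\frac{a_s}{\epsilon}\,\bar\xi\Big(\frac{C_A}{\xi}-2C_F\Big)\not\!\kappa B+\dots
\tag{4.12}
$$

for $0<\xi<1$. The pole is ultraviolet, since the loop in $\mathcal J$ has $k_T^2\sim\sigma$. The FF has the same pole with the opposite sign.

We now show that all additional poles, at any order, are universal multiples of $\not\!\kappa B$. Impose a further gauge- and Lorentz-invariant UV cutoff $\Lambda$, so that the correlators $B_\Lambda$ and $B_{A,\Lambda}$ have no UV poles. Sections 4.2 and 4.3 apply to them with the same $\kappa$, because $\partial^\rho K$ does not depend on the UV regulator.

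Expand these correlators for $\Lambda b_T\gg1$ at fixed $\epsilon$. Short-distance subgraphs away from the vertex $O_n$ renormalize the coupling and the leading power fields. The subgraph at the vertex generates operators with the dimension, color, boost weight and spin of $O_n$. These are

$$
O_n(\xi'),\qquad \not\!\!\mathcal P_\perp\chi_n,\qquad \not\!\!\mathcal A_{s(n)}(\sigma)\chi_n .
$$

The field $\mathcal A_{s(\bar n)}$ is included in the first operator as $\xi'\to0$. The second operator is excluded, because $O_n(\xi)$ is invariant under the Lorentz transformations that fix $\bar n$ and shift $\mathcal P_\perp$. For $\xi\neq0$, and up to powers of $1/(\Lambda b_T)$, we obtain

$$
B_{A,\Lambda}=Z_\Lambda\otimes B_A-\not\!\kappa B\int_0^\infty\frac{d\sigma}{\sigma}\,\mathcal J_\Lambda(\xi,\sigma),\qquad B_\Lambda=z_\Lambda B .
\tag{4.13}
$$

A soft field of zero momentum enters the subgraph only through $\mathcal P_\perp+\mathcal A_{s(n)}$, whose coefficient vanishes. Every term of $Z_\Lambda(\xi,\xi')$ or $\mathcal J_\Lambda(\xi,\sigma)$ that survives as $\xi'\to0$ or $\sigma\to0$ therefore carries an $\epsilon$-dependent power of that variable. Dimensional regularization defines both integrals, and the $\delta(\xi')$ terms of eq. (4.10) drop out. In particular, there is no additive rapidity divergence at $\xi\ne0$.

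Inserting eq. (4.10) on both sides of eq. (4.13) gives

$$
B^{\rm sub}_{A,\Lambda}=Z_\Lambda\otimes B_A^{\rm sub}+X_\Lambda\not\!\kappa B,\qquad
X_\Lambda=Z_\Lambda\otimes r-z_\Lambda r-\int_0^\infty\frac{d\sigma}{\sigma}\,\mathcal J_\Lambda .
\tag{4.14}
$$

The left side is finite. The function $X_\Lambda(\xi)$ is built from short-distance coefficients, so it is independent of $b$ and of the hadron. Thus $Z_\Lambda$ and $X_\Lambda$ are a complete set of counterterms.

The left side also has no logarithmic tail of the form (4.9). The two terms on the right involve independent matrix elements, so neither has one. Renormalization therefore preserves the convergence found in section 4.3.

For the FF, charge conjugation and crossing give the same $Z_\Lambda$ and $\mathcal J_\Lambda$. The sign of $\kappa$ is reversed in both eqs. (4.8) and (4.10), so $X_\Lambda\to-X_\Lambda$.

A finite, $b$-independent renormalization converts eq. (4.14) to the $\overline{\rm MS}$ scheme. The renormalized $qgq$ correlators are

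$$
\mathbf B=Z\otimes B_A^{\rm sub}+Z_\kappa(\xi)\not\!\kappa B,\qquad
\mathbf G=Z\otimes\mathcal G_A^{\rm sub}-Z_\kappa(\xi)\,\mathcal G\not\!\kappa .
\tag{4.15}
$$

Here $Z_\kappa$ is a single series of poles, integrable on $0<\xi<1$. It multiplies the renormalized $B$, $\mathcal G$ and $\kappa$ in $d$ dimensions.

### 4.5 Combining the Sectors

We insert eq. (3.2) into $W_L^\mu$, with the leading power current in the conjugate amplitude.

The operator $N_s$ does not contribute. Its $C_0$ part vanishes by eq. (4.7), and its $\mathcal J$ part gives scaleless integrals $\int d\sigma\,\sigma^{-1-k\epsilon}$.

The operator $N_P$ gives $\frac i2(B\,\partial^\rho\mathcal G-\mathcal G\,\partial^\rho B)$, in which the derivatives of $\sqrt S$ cancel [1]. In the same normalization, the $q_\perp$ term gives $-\frac i2\partial^\rho(B\mathcal G)$. Their sum is $-i(\partial^\rho B)\mathcal G$.

For $N_c$ we use eq. (4.10) and the cyclic identity $\mathrm{Tr}[\not\!v B\gamma_\perp^\mu\mathcal G]=\mathrm{Tr}[B\gamma_\perp^\mu\mathcal G\not\!v]$. The terms with $[r]_+$, $u_0$ and $\gamma_E$ cancel between the PDF and the FF, because both multiply the same $C_1$. What remains besides the subtracted correlators is $i\pi\,\delta(\xi)\not\!\kappa$. By eq. (3.4), it multiplies the bare $C_0$ in dimensional regularization. It is then renormalized exactly like the leading power term.

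Finally, we renormalize the hard coefficients and use eq. (4.15). The two terms proportional to $\int d\xi\,C_1Z_\kappa$ cancel by the same cyclic identity. All remaining factors are finite, and we can set $\epsilon=0$.

The symmetric regulator gives the Collins-Soper scales $\zeta_a=\zeta_b=Q^2$. Changing to general $\zeta_a\zeta_b=Q^4$ multiplies the PDFs by $(\zeta_a/Q^2)^{K/2}$ and the FFs by its inverse. The only effect is the derivative of this factor, which is compensated by adding $\kappa^\rho\ln(\zeta_a/Q^2)$ to $-i\partial^\rho$.

## 5 Results

### 5.1 Factorization Formula

Under the assumptions of section 1, to all orders in $\alpha_s$ and for any target polarization,

$$
\boxed{
\begin{aligned}
W_L^\mu=-\frac{8z}{Q}\sum_f\int\frac{d^2b}{(2\pi)^2}\,e^{iq\cdot b}\,C_0\,\mathrm{Tr}\Big\{&
C_0\Big[-i\not\!\partial B+\Big(\ln\frac{\zeta_a}{Q^2}+i\pi\Big)\not\!\kappa B\Big]\gamma_\perp^\mu\,\mathcal G\\
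&+\int d\xi\,C_1(\xi)\Big[\mathbf B(\xi)\,\gamma_\perp^\mu\,\mathcal G+B\,\gamma_\perp^\mu\,\mathbf G(\xi)\Big]\Big\}.
\end{aligned}}
\tag{5.1}
$$

Every function is renormalized at the scale $\mu$, and each $\xi$ integral converges separately. The PDFs are evaluated at $\zeta_a$ and the FFs at $\zeta_b=Q^4/\zeta_a$. The sum includes antiquarks, whose correlators are defined with charge-conjugated fields. All eight structure functions follow from eq. (2.2), with the Dirac traces of ref. [1].

As an example, take the chiral-even terms for an unpolarized target,

$$
B=f_1\frac{\not\!n}{4},\qquad \mathcal G=D_1\frac{\not\!\bar n}{4},\qquad
\mathbf B=i\,\mathbf f(\xi)\frac{\not\!b\not\!n}{4b_T},\qquad \mathbf G=i\,\mathbf D(\xi)\frac{\not\!\bar n\not\!b}{4b_T}.
$$

With a prime denoting $\partial/\partial b_T$, their contribution is

$$
\begin{aligned}
W_{UU}^{\cos\phi_h}+iW_{LU}^{\sin\phi_h}=\frac{2z}{\pi Q}\sum_fC_0\int_0^\infty db_T\,b_TJ_1(b_Tq_T)\Big\{&
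C_0\Big[f_1'-\frac{K'}2\Big(\ln\frac{\zeta_a}{Q^2}+i\pi\Big)f_1\Big]D_1\\
&+\int d\xi\,C_1\big[\mathbf f\,D_1+f_1\mathbf D\big]\Big\}.
\end{aligned}
\tag{5.2}
$$

The $i\pi$ term can be checked at $\mathcal O(\alpha_s)$. For $q_T\neq0$ only tree amplitudes contribute at this order, so $W_{LU}^{\sin\phi_h}$ must vanish. For a quark target, $\xi B_A$ tends to $-\not\!\kappa B$ as $\xi\to0^-$ and vanishes for $\xi>0$. Hence $\mathbf B$ contains $-\not\!\kappa B/(\xi-i0)$. Its $\delta$-function part cancels the explicit $i\pi$, as required.

### 5.2 Evolution Equations

Equation (4.15) and the $\mu$ independence of $\kappa$ give, to all orders,

$$
\boxed{
\begin{aligned}
\frac{d\,\mathbf B}{d\ln\mu^2}&=\gamma_B\mathbf B+\hat\gamma\otimes\mathbf B+\gamma_\kappa(\xi)\not\!\kappa B,&
\frac{d\,\mathbf B}{d\ln\zeta}&=\frac K2\,\mathbf B,\\
\frac{d\,\mathbf G}{d\ln\mu^2}&=\gamma_B\mathbf G+\hat\gamma\otimes\mathbf G-\gamma_\kappa(\xi)\,\mathcal G\not\!\kappa,&
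\frac{d\,\mathbf G}{d\ln\zeta}&=\frac K2\,\mathbf G .
\end{aligned}}
\tag{5.3}
$$

Here $\gamma_B=a_sC_F[3+2\ln(\mu^2/\zeta)]+\dots$ is the leading power anomalous dimension, and $\hat\gamma$ is the rest of the standard $qgq$ kernel. The function $\gamma_\kappa$ depends only on $\xi$ and $\alpha_s(\mu)$, and is supported on $0<\xi<1$.

At one loop, $\gamma_\kappa$ has two sources. The pole (4.12) gives $a_s\bar\xi(C_A/\xi-2C_F)$. The subtraction in eq. (4.11) gives $\hat\gamma\otimes r$, which we compute in appendix A. The rational terms cancel between the two for every $\xi$, leaving

$$
\boxed{\;\gamma_\kappa(\xi)=2a_s\,(C_A-C_F)\;\xi\ln\frac{1-\xi}{\xi}+\mathcal O(a_s^2).\;}
\tag{5.4}
$$

### 5.3 Discussion of Results

The new term is part of the leading-order evolution. At $b_T\sim1/\Lambda_{\rm QCD}$, both $\mathbf B$ and $\not\!\kappa B$ are of order $\Lambda_{\rm QCD}$. At small $b_T$, their unpolarized parts are both of order $\alpha_s/b_T$. In either regime, $\gamma_\kappa\not\!\kappa B$ is of the same order as $\hat\gamma\otimes\mathbf B$.

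The term is also needed for consistency. The homogeneous kernel alone would change the coefficient of the $1/\xi$ singularity at the rate $-a_sC_A$, whereas eq. (4.9) fixes this coefficient to the $\mu$-independent $\kappa$. The pole (4.12) supplies exactly $+a_sC_A$. This cancellation tests the relative sign in eq. (4.6).

There is no conflict with the statement that operators of different twist do not mix. That statement concerns subgraphs with fixed external momenta, and it is reflected in the absence of a pole in eq. (4.3). The new divergence comes from the rapidity integral of a gluon outside the subgraph. If one renormalizes before removing the rapidity cutoff, the integral in eq. (4.12) ends at that cutoff. The same term then appears as a non-multiplicative rapidity divergence.

The inhomogeneous terms cancel between the PDF and the FF in eq. (5.1). The $\mu$ independence of the cross section therefore cannot reveal them. Omitting both is harmless for SIDIS if the two correlators are evolved between the same pair of scales. They are needed when the initial scales differ, and whenever one correlator is considered alone, as in its matching onto collinear distributions.

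### 5.4 Comparison to Literature

#### 5.4.1 Comparison at Two Loops

Ref. [9] computes the unpolarized $qgq$ correlator of a quark target through $\mathcal O(\alpha_s^2)$. It removes an exponential rapidity regulator at fixed $\epsilon$ and applies the standard soft, coupling and operator counterterms. The remaining pole, eqs. (74) and (75) of that paper, is $\mathcal N\mathcal R/\epsilon$ with $\mathcal N=-\alpha_s^2/(8\pi^2b_T^2M^2)$, where $M$ is a normalization mass.

In terms of the quark and gluon fractions $x_1$ and $x_2$, and $x_3=x_1+x_2$, their result can be written as

$$
\begin{aligned}
\mathcal R={}&-\frac{4C_F}{x_3}P_{qq}(x_1)\,\theta(-x_2)-\frac{2x_1}{x_2x_3}P_{gq}(x_2)\,\theta(-x_1)\\
&-(N_c^2-1)(1-x_2)\Big(1-x_2+\frac{x_2}{N_c^2}\Big)\theta(x_2)\theta(1-x_2)\,\delta(1-x_3),
\end{aligned}
\tag{5.5}
$$

where $P_{qq}(y)=C_F[(1+y^2)/(1-y)]_+$ and $P_{gq}(y)=C_F[1+(1-y)^2]/y$.

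The first line has the form of the infrared poles of the quark and gluon PDFs of the target. The second line cannot have this origin, since the $\mathcal O(\alpha_s)$ correlator vanishes for $0<x_2<x_3$.

The function in ref. [9] is defined with a field strength, so it is proportional to $\xi B_A$ with $\xi=x_2/x_3$. Its lowest-order value is $-\alpha_sC_F\,\delta(1-x_3+x_2)/(\pi b_T^2M^2x_3)$ for $x_2<0$, and zero for $x_2>0$. By eq. (4.11), its jump at $x_2=0$ is $\not\!\kappa B$. This fixes the conversion of conventions,

$$
\not\!\kappa B\;\longleftrightarrow\;\frac{\alpha_sC_F}{\pi b_T^2M^2}\,\delta(1-x_3).
\tag{5.6}
$$

Equation (4.12) then predicts the pole

$$
\frac{a_s}{\epsilon}\,\bar\xi\,(C_A-2C_F\xi)\,\frac{\alpha_sC_F}{\pi b_T^2M^2}\,\delta(1-x_3)
=-\frac{\mathcal N}{\epsilon}\,(N_c^2-1)\,\bar\xi\Big(\bar\xi+\frac{\xi}{N_c^2}\Big)\delta(1-x_3).
\tag{5.7}
$$

This is exactly the second line of eq. (5.5), with no adjustable parameter. That term is thus a UV pole, and eq. (4.15) removes it. Since ref. [9] uses a different gauge and a different rapidity regulator, the agreement is an independent test of eqs. (4.3), (4.8) and (4.12).

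#### 5.4.2 Comparison to Other Factorization Formulas

Equation (5.1) confirms two conclusions of ref. [1] after renormalization: one new hard coefficient suffices, and the Collins-Soper kernel is that of leading power. The expectation there that the $\xi$ integrals converge rested on the vanishing of the soft contribution. Only the sum of the two soft functions vanishes, however, and each collinear sector is sensitive to them separately.

The term $\kappa\ln\zeta_a$ in eq. (5.1) agrees with ref. [5]. Relative to refs. [4, 5], we establish the subtraction and the finiteness of the formula at all orders, and we correct the evolution equations. Relative to refs. [6, 7], we show that no soft function other than $S$ and its kernel $K$ survives at any order, including hard-collinear loops. The general strategy of subtracting endpoint limits follows refs. [16, 17].

Gao, Michel and Stewart have announced all-orders definitions of renormalized $qgq$ correlators in conference talks [8]. We know of no written derivation and have not compared with their construction in detail.

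## 6 Conclusion

We have derived a renormalized factorization formula for the eight SIDIS structure functions that start at NLP. The main results are:

- The subleading soft functions are determined to all orders by the derivative of the Collins-Soper kernel, eq. (4.6), up to a constant that cancels in the cross section.
- One endpoint subtraction and one new counterterm make each $qgq$ correlator finite, eq. (4.15). The resulting formula (5.1) is finite term by term at every order in $\alpha_s$.
- The $qgq$ correlators mix with the leading power TMDs under $\mu$ evolution, eq. (5.3). The one-loop mixing kernel is eq. (5.4).
- The divergence behind this mixing accounts for the part of the $\mathcal O(\alpha_s^2)$ pole of ref. [9] that cannot be absorbed into collinear PDFs.

The cancellation of Glauber exchange at NLP remains an assumption. The two-loop $\gamma_\kappa$ is also open, and it will be needed together with the two-loop $\hat\gamma$ for resummation at the next order.

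## Appendix A: Action of the One-Loop Kernel on the Subtraction Term

The standard kernel is given in eqs. (2.16) and (2.19) of ref. [4]. It acts on the field-strength correlator $F=\xi B_A$. After contraction with $\gamma_\perp^\rho$, and for $0<\xi<1$, it reads

$$
\xi\,(\hat\gamma\otimes B_A)=-a_s\Big[C_A\big(\hat H-2H^++\ln\xi\big)+2c_q\big(2H^-+\ln\bar\xi\big)\Big]F .
\tag{A.1}
$$

For $F$ supported on $[0,1]$, the momentum-space operators are

$$
\begin{aligned}
\hat HF&=\int_0^1\frac{d\alpha}{\alpha}\Big[2F(\xi)-\bar\alpha F(\xi/\bar\alpha)-F(1-\bar\xi/\bar\alpha)\Big],\\
H^\pm F&=\int_0^1d\alpha\,dw\,d\xi'\;w\,\theta\big(\pm(w-\alpha)\big)\,\delta(\xi-w\xi'-\alpha\bar\xi')\,F(\xi').
\end{aligned}
\tag{A.2}
$$

The subtraction term $r$ corresponds to $F=\theta(\xi)\theta(\bar\xi)$. For this function,

$$
\begin{aligned}
\hat HF&=\bar\xi-\ln\bar\xi-\ln\xi,\\
2H^+F&=\int_0^\xi d\alpha\int_\xi^1\frac{2w\,dw}{w-\alpha}=-\xi^2\ln\xi-(1-\xi^2)\ln\bar\xi+\xi\bar\xi,\\
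2H^-F&=\int_\xi^1d\alpha\int_0^\xi\frac{2w\,dw}{\alpha-w}=-\xi^2\ln\xi-(1-\xi^2)\ln\bar\xi-\xi\bar\xi .
\end{aligned}
\tag{A.3}
$$

Using $C_A\bar\xi-2c_q\xi=C_A-2C_F\xi$ and $C_A-2c_q=2(C_A-C_F)$, we find

$$
\hat\gamma\otimes r=-a_s\,\bar\xi\Big(\frac{C_A}{\xi}-2C_F\Big)+2a_s(C_A-C_F)\,\xi\ln\frac{\bar\xi}{\xi}.
\tag{A.4}
$$

Adding the residue of the pole in eq. (4.12) gives eq. (5.4).
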